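\documentclass[11pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{fact}[thrm]{Fact}
\newtheorem*{thrma}{Theorem A}
\newtheorem*{thrmb}{Theorem B}
\newtheorem*{thrmc}{Theorem C}

\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}

\newcommand{\sh}{\varepsilon}
\DeclareMathOperator{\bl}{Bl}
\DeclareMathOperator{\Eff}{\overline{Eff}}
\DeclareMathOperator{\Mov}{\overline{Mov}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Null}{Null}

\numberwithin{equation}{section}

\begin{document}

\title{An elementary proof of the Seshadri criterion for curve classes}
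\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fulger showed that a movable curve class is interior to the movable cone exactly when its
Seshadri constants are bounded away from zero. We deduce this from one inequality, proved by
counting sections built from a pencil of divisors. The argument takes place on the given
variety, whatever its singularities and characteristic, and uses no Zariski decompositions.
The same inequality gives Fulger's description of the null locus.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field and an $n$-dimensional projective variety $X$ over it.
Seshadri's criterion detects the ampleness of a divisor by comparing its degrees on curves with
the multiplicities of those curves. Fulger \cite{ful}, and independently McCleerey and Xiao
\cite{mx}, exchanged the roles of curves and divisors.

\begin{defn}
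The \emph{Seshadri constant} of a movable curve class $C\in\Mov_1(X)$ at a closed point $x$ is
$$\sh(C;x):=\inf_D\frac{C\cdot D}{\mult_xD},$$
where $D$ runs over the effective Cartier divisors containing $x$.
\end{defn}

\begin{ex}\label{ex:blowup}
On the blow-up of $\mathbb P^2$ at a point, with exceptional curve $E$, let $C$ be the pullback
of a line. Since $C\cdot E=0$, it lies on the boundary of the movable cone. Its Seshadri
constant is $0$ along $E$ and $1$ elsewhere.
\end{ex}

\subsection{The main results}
The three theorems below are due to Fulger \cite{ful}. Our main purpose is to give a short
proof of the first.

\begin{thrma}[Seshadri criterion]
On any projective variety $X$, a class $C\in\Mov_1(X)$ is an interior point of $\Mov_1(X)$
exactly when $\inf_{x\in X}\sh(C;x)>0$.
\end{thrma}

Everything rests on Proposition \ref{prop:key}. It says that if $\sh(C;x_0)>0$ at one smooth
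point, then there is a constant $\delta>0$ such that
\begin{equation}\label{eq:intro}
C\cdot D\geq\delta\deg(D-D')_+
\end{equation}
for all effective Cartier divisors $D,D'$ with $D-D'$ nef. Here $(D-D')_+$ is obtained from the
cycle $D-D'$ by discarding its negative terms, and degrees refer to a fixed projective
embedding. Example \ref{ex:blowup} shows that $C\cdot D\geq\delta\deg D$ can fail in this
generality. However, if all Seshadri constants of $C$ are positive, then an effective
$\mathbb Q$-divisor $D'$ with $C\cdot D'$ small has small coefficients along $D$. So
$(D-D')_+$ is almost all of $D$, and Theorem A follows.

The case $D\equiv D'$ of \eqref{eq:intro} gives the second theorem.

\begin{thrmb}[Null locus]
Suppose that $X$ is smooth, and that $C\in\Mov_1(X)$ has positive Seshadri constant at some
point. Then only finitely many prime divisors $L_1,\ldots,L_r$ have intersection number zero
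with $C$, and their union $\Null(C)$ is precisely the set of points where $\sh(C;\cdot)$
vanishes.
\end{thrmb}

The third theorem already has a short proof in \cite{ful}. We include that proof, with one
small shortcut, so that all three main results are covered.

\begin{thrmc}[Jet separation]
Let $x\in X$ be a smooth point and $C$ an interior point of $\Mov_1(X)$. Call $s\geq0$
\emph{admissible} if, given any effective Weil $\mathbb R$-divisor $L$ through $x$, the class
$C$ is represented by an effective real $1$-cycle $C'$ with $\mult_xC'\geq s$ and with no
component in $\Supp L$. Then the admissible numbers have supremum $\sh(C;x)$. If $C$ is
rational, this remains true with rational coefficients everywhere.
\end{thrmc}

\subsection{Relations with earlier work}
The proof of Theorem A in \cite[Section 4]{ful} takes a pseudo-effective class $L$ with
$C\cdot L=0$ and forms its divisorial Zariski decomposition $P_\sigma(L)+N_\sigma(L)$. Its
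main input is Nakayama's theorem that, if $P_\sigma(L)\not\equiv0$, then
$h^0(\lfloor mL\rfloor+A)$ grows at least linearly for some ample $A$. That theorem is proved
with Kawamata--Viehweg vanishing in characteristic zero \cite[Chapter V]{nak}, and with
Frobenius methods in positive characteristic \cite{chms}. Singular varieties need a further
argument on a resolution or an alteration.

McCleerey and Xiao \cite[Section 4.2]{mx} treat smooth complex varieties and give two proofs.
Both first bound the Seshadri constant by a volume function for curve classes. One continues
with the theorem of Lehmann and Xiao \cite{lx} that writes $C$ as a positive product of a big
divisor class. The other, shorter, combines the Zariski decomposition with a lemma of
\cite{lx}, which gives $C\cdot M>0$ for every nonzero movable divisor class $M$. This last
statement is the closest precedent for \eqref{eq:intro} that we know. We recover it in
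Corollary \ref{cor:face}.

Our proof uses none of these tools and does not split into cases. Apart from textbook material,
it quotes only Facts \ref{fact:dual} and \ref{fact:deg}, which are also used in \cite{ful}. We
keep two ideas from \cite{ful}: testing $C$ against a class $L$ with $C\cdot L=0$, and forcing
high multiplicity at a smooth point by a dimension count. What changes is the source of the
sections. They come from Lemma \ref{lem:pencil}, whose proof is that of the rational root
theorem. In Theorem B, the device of splitting a linear relation into two effective divisors is
borrowed from the proof that $N_\sigma$ has finitely many components \cite[III.1.10]{nak}.

\subsection{Organization}
Section 2 fixes conventions, and Section 3 proves \eqref{eq:intro}. Theorem A is deduced in
Section 4. Theorems B and C occupy Sections 5 and 6.

\section{Notation and background}

Varieties are reduced and irreducible, but need not be normal. We leave aside the trivial case
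of curves and assume $n\geq2$. As usual, $N^1(X)$ and $N_1(X)$ are the dual real vector spaces
of Cartier divisors and of $1$-cycles modulo numerical equivalence. The closed convex cone
$\Eff^1(X)\subset N^1(X)$ is generated by effective Cartier divisors. The closed convex cone
$\Mov_1(X)\subset N_1(X)$ is generated by members of families of irreducible curves that
dominate $X$. By an \emph{effective $\mathbb Q$-divisor} we mean a positive rational multiple of
an effective Cartier divisor. The classes of these are dense in $\Eff^1(X)$.

Fix a very ample effective Cartier divisor $H$, and put $\deg D:=H^{n-1}\cdot D$ for an
$(n-1)$-cycle or a divisor class $D$. We use two standard facts about the cones.

\begin{fact}\label{fact:dual}
The cone $\Mov_1(X)$ is dual to $\Eff^1(X)$. Hence its interior consists of the classes that
are positive on $\Eff^1(X)\setminus\{0\}$.
\end{fact}

This is the theorem of \cite{bdpp}. See \cite[Theorem 11.4.19]{laz} for singular varieties and
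\cite[Theorem 2.22]{flz} for arbitrary characteristic.

\begin{fact}\label{fact:deg}
Every nonzero $L\in\Eff^1(X)$ has $\deg L>0$.
\end{fact}

This is a consequence of the Hodge index theorem. In the stated generality it follows from
\cite[Theorem 1.4]{flpos}, since $N^1(X)$ embeds in the space of numerical classes of
$(n-1)$-cycles \cite[Example 19.3.3]{fulton}.

A \emph{prime divisor} is a subvariety $Z\subset X$ of codimension one. The order of vanishing
$\ord_Z$ is the homomorphism $K(X)^*\to\mathbb Z$ whose value on a nonzero
$a\in\mathcal O_{X,Z}$ is the length of $\mathcal O_{X,Z}/(a)$; see \cite[Section 1.2]{fulton}.
For a Cartier divisor $D$, or a rational multiple of one, set
$$\mult_xD:=\sum_Z\ord_Z(D)\mult_xZ,\qquad D_+:=\sum_Z\max\{\ord_Z(D),0\}\,Z.$$
If $x$ is a smooth point and $D$ is effective Cartier, then $\mult_xD$ is the vanishing order
at $x$ of a local equation. For any point $x$ of a prime divisor $Z$, B\'ezout's theorem gives
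$1\leq\mult_xZ\leq\deg Z$. Thus every effective $\mathbb Q$-divisor $D$ satisfies
\begin{equation}\label{eq:mult}
\ord_Z(D)\leq\mult_xD\leq\deg D\qquad\text{for }x\in Z.
\end{equation}

\begin{rmk}\label{rmk:integral}
If $u\in K(X)^*$ is integral over $\mathcal O_{X,Z}$, then $\ord_Z(u)\geq0$. Indeed,
$\mathcal O_{X,Z}[u]$ is a finite module, so the powers of $u$ have a common denominator $a$.
Then $\ord_Z(a)+j\ord_Z(u)\geq0$ for all $j\geq0$.
\end{rmk}

\section{Seshadri constants and pencils}

A rational function with many poles cannot solve an equation whose coefficients have low degree.
This produces sections.

\begin{lem}\label{lem:pencil}
Let $D$ and $D'$ be linearly equivalent effective Cartier divisors, and let $k\geq0$ be an
integer with $k\deg H<\deg(D-D')_+$. Then for every integer $r\geq0$,
$$h^0(X,rD+kH)\geq(r+1)\binom{k+n}{n}.$$
\end{lem}

\begin{proof}
Some $n+1$ sections of $\mathcal O_X(H)$ are algebraically independent, so
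$h^0(X,kH)\geq\binom{k+n}n$. Let $s,t$ be sections of $\mathcal O_X(D)$ cutting out $D,D'$
respectively. It suffices to prove the injectivity of
$$H^0(X,kH)^{\oplus(r+1)}\longrightarrow H^0(X,rD+kH),\qquad
(f_0,\ldots,f_r)\longmapsto\sum_if_i\,t^is^{r-i}.$$
A nonzero element of the kernel gives an equation $f_eg^e+\cdots+f_1g+f_0=0$ for $g:=t/s$,
with $f_e\neq0$ and $e\geq1$. Let $Z$ be a prime divisor, and trivialize $\mathcal O_X(kH)$ at
its generic point. Multiplying the equation by $f_e^{e-1}$ shows that $f_eg$ is integral over
$\mathcal O_{X,Z}$. By Remark \ref{rmk:integral},
$$\ord_Z(f_e)\geq-\ord_Z(g)=\ord_Z(D-D').$$
Also $\ord_Z(f_e)\geq0$. So the cycle of zeros of $f_e$, which has degree $k\deg H$, contains
$(D-D')_+$. This contradicts the hypothesis on $k$.
\end{proof}

\begin{prop}\label{prop:key}
Let $C\in\Mov_1(X)$, and let $x_0$ be a smooth point with $\sh(C;x_0)>0$. Choose a positive
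integer $q$ with $q\,\sh(C;x_0)\geq C\cdot H+\deg H$, and put $\delta:=q^{-n}$. Then
$$C\cdot D\geq\delta\deg(D-D')_+$$
for all effective $\mathbb Q$-divisors $D,D'$ such that $D-D'$ is nef.
\end{prop}

\begin{proof}
After scaling, $D$ and $D'$ are effective Cartier divisors. Put $d:=\deg(D-D')_+$. Since
$C\cdot D\geq0$, we may assume $d>0$.

Suppose first that $D\sim D'$. Let $k\geq0$ be the integer with $k\deg H<d\leq(k+1)\deg H$,
and put $b:=q(k+1)$. The number of linear conditions for a section to vanish to order at least
$b$ at $x_0$ is at most
$$\frac{b(b+1)\cdots(b+n-1)}{n!}\leq q^n\,\frac{(k+1)(k+2)\cdots(k+n)}{n!}
=q^n\binom{k+n}n.$$
By Lemma \ref{lem:pencil} with $r=q^n$, some $F\in|q^nD+kH|$ has $\mult_{x_0}F\geq b$. Hence
$$q^n\,C\cdot D+k\,C\cdot H=C\cdot F\geq b\,\sh(C;x_0)\geq(k+1)(C\cdot H+\deg H)
\geq k\,C\cdot H+d,$$
that is, $C\cdot D\geq\delta d$.

In general, $A:=m(D-D')+H$ is ample for every integer $m\geq1$. Choose $p\geq1$ with $pA$ very
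ample, and $G\in|pA|$ containing no component of $D$. The effective divisors $p(mD+H)$ and
$pmD'+G$ are linearly equivalent. Along each component $Z$ of $D$, their difference has order
at least $pm\ord_Z(D-D')$. The previous paragraph therefore gives
$C\cdot p(mD+H)\geq\delta\,pm\,d$. Divide by $pm$ and let $m\to\infty$.
\end{proof}

\section{The Seshadri criterion}

\begin{proof}[Proof of Theorem A]
If $C$ is an interior point, then $C-tH^{n-1}$ is movable for some $t>0$. By \eqref{eq:mult},
every effective Cartier divisor $D$ satisfies $C\cdot D\geq t\deg D\geq t\mult_xD$. So
$\sh(C;x)\geq t$ for all $x$.

Conversely, assume that $\sh(C;x)>0$ for every $x$. Let $\delta$ be the constant of Proposition
\ref{prop:key} at some smooth point. Take $L\in\Eff^1(X)$ with $C\cdot L=0$. By Fact
\ref{fact:dual} we must show that $L=0$. Choose effective $\mathbb Q$-divisors $D_j$ whose
classes converge to $L$. For a prime divisor $Z$ and any point $x\in Z$, \eqref{eq:mult} gives
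\begin{equation}\label{eq:small}
0\leq\ord_Z(D_j)\leq\mult_xD_j\leq\frac{C\cdot D_j}{\sh(C;x)}\longrightarrow0.
\end{equation}
Let $D$ be an effective $\mathbb Q$-divisor with class in the open set
$U:=L+\{\text{ample classes}\}\subset\Eff^1(X)$. Then $D-D_j$ is ample for large $j$. By
Proposition \ref{prop:key}, and by \eqref{eq:small} for the finitely many components of $D$,
$$C\cdot D\geq\delta\lim_{j\to\infty}\deg(D-D_j)_+=\delta\deg D.$$
The classes of such $D$ are dense in $U$, and $L$ lies in the closure of $U$. Therefore
$0=C\cdot L\geq\delta\deg L$, and $L=0$ by Fact \ref{fact:deg}.
\end{proof}

\section{Null locus}

In this section $X$ is smooth, $C\in\Mov_1(X)$ satisfies $\sh(C;x_0)>0$ for some $x_0$, and
$\delta$ is as in Proposition \ref{prop:key}.

\begin{proof}[Proof of Theorem B]
Let $S$ be the set of prime divisors $Z$ with $C\cdot Z<\delta\deg Z$. Its members are linearly
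independent in $N^1(X)$. Otherwise, having integral classes, they satisfy a nontrivial integral
relation. Write it as $D\equiv D'$, where $D\neq0$ and $D'$ are effective combinations of
members of $S$ with no common component. Then $(D-D')_+=D$, and Proposition \ref{prop:key} gives
$C\cdot D\geq\delta\deg D$, contrary to the definition of $S$.

So $S$ is finite. The prime divisors on which $C$ vanishes belong to $S$; call them
$L_1,\ldots,L_r$. Let $\delta'>0$ be the minimum of $\delta$ and of the nonzero ratios
$C\cdot Z/\deg Z$ with $Z\in S$. Then
\begin{equation}\label{eq:gap}
C\cdot Z\geq\delta'\deg Z\qquad\text{for every prime divisor }Z\notin\{L_1,\ldots,L_r\}.
\end{equation}
If $x\notin\Null(C)$, then $C\cdot Z\geq\delta'\mult_xZ$ for every prime divisor $Z$: both
sides vanish for $Z=L_i$, and otherwise \eqref{eq:gap} and \eqref{eq:mult} apply. Hence
$\sh(C;x)\geq\delta'$. If $x\in L_i$, then the divisor $L_i$ shows that $\sh(C;x)=0$.
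\end{proof}

The two statements about cones that accompany Theorem B in \cite[Theorem 5.1]{ful} also follow.

\begin{cor}\label{cor:face}
Keep the notation above.
\begin{enumerate}[i)]
\item The face $\{L\in\Eff^1(X)\mid C\cdot L=0\}$ is the simplicial cone on $L_1,\ldots,L_r$.
\item Let $\Mov^1(X)$ be the closed convex cone generated by linear series without fixed
components. Then $C\cdot M\geq\delta\deg M$ for all $M\in\Mov^1(X)$. In particular $C$ is
interior to the dual of $\Mov^1(X)$, and hence to the Mori cone of curves.
\end{enumerate}
\end{cor}

\begin{proof}
$i)$. The $L_i$ lie in the face and are independent. Write a class $L$ in the face as a limit of
classes of effective $\mathbb Q$-divisors $N_j+R_j$, where $N_j$ collects the terms in
$L_1,\ldots,L_r$. By \eqref{eq:gap}, $\delta'\deg R_j\leq C\cdot R_j\to0$. By Fact
\ref{fact:deg} and compactness, the degree is comparable to a norm on $\Eff^1(X)$. So the
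classes of the $R_j$ tend to $0$, and $L$ lies in the closed cone spanned by the $L_i$.

$ii)$. A linear series without fixed components has two members $D,D'$ with no common
component. Apply Proposition \ref{prop:key} to them, and extend by linearity and continuity.
The last assertion follows from Fact \ref{fact:deg}, since $\Mov^1(X)$ contains the nef cone,
whose dual is the Mori cone.
\end{proof}

\section{Jet separation}

We follow \cite[Section 6]{ful}, except that interior classes on the blow-up are recognized by
concavity.

\begin{proof}[Proof of Theorem C]
Let $s$ be admissible and let $D$ be an effective Cartier divisor through $x$. Choose $C'$ for
$L=D$. As $x$ is smooth and the intersection is proper,
$C\cdot D\geq\mult_xC'\cdot\mult_xD\geq s\mult_xD$ by \cite[Section 12.4]{fulton}. So
$s\leq\sh(C;x)$. Since $\sh(C;x)>0$ by Theorem A, it remains to show that every $t$ with
$0<t<\sh(C;x)$ is admissible.

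Let $\pi:Y=\bl_xX\to X$ have exceptional divisor $E$. Then
$N^1(Y)=\pi^*N^1(X)\oplus\mathbb RE$, so $\gamma\mapsto(\pi_*\gamma,\gamma\cdot E)$ identifies
$N_1(Y)$ with $N_1(X)\times\mathbb R$. An effective Cartier divisor on $Y$ has the form
$\pi^*D-(\mult_xD)E+aE$, with $D$ effective Cartier (possibly zero) and $a\geq0$. Its
intersection with $(B,u)$ is $B\cdot D-u\mult_xD+au$. By Fact \ref{fact:dual}, the set
$$\bigl\{(B,u)\bigm|B\text{ is interior to }\Mov_1(X),\ 0<u<\sh(B;x)\bigr\}$$
is contained in $\Mov_1(Y)$. This set is open, because $\sh(\cdot;x)$ is an infimum of linear
functions, hence concave and continuous on the interior of $\Mov_1(X)$. Thus $(C,t)$ is interior
to $\Mov_1(Y)$.

A convex set contains the interior of its closure. So $(C,t)=\sum_ia_i[\Gamma_i]$ with
$a_i\geq0$, where each $\Gamma_i$ belongs to a family of irreducible curves dominating $Y$. If
$C$ and $t$ are rational, the $a_i$ can be taken rational. Given $L$, move each $\Gamma_i$ in
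its family so that it is not contained in $E\cup\pi^{-1}(\Supp L)$. Then
$C':=\sum_ia_i\pi(\Gamma_i)$ represents $C$, has no component in $\Supp L$, and satisfies
$\mult_xC'=\sum_ia_i\,\Gamma_i\cdot E=t$.
\end{proof}

\end{document}
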